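\documentclass[notitlepage,nofootinbib,11pt,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}

\begin{document}

\title{Charged Higgs pair production in photon-photon collisions beyond one loop: the leading fermionic corrections to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The process $\gamma\gamma\to H^+H^-$ is known at one loop in the Two-parameter Non-Universal Higgs Model and in related models. Here it is calculated beyond that order. The electroweak $L$-loop diagrams with $L$ closed fermion loops are summed over all $L$, for both photon helicity configurations and for arbitrary masses, energy and $\tan\beta$. At high energy, the Yukawa and QCD logarithms are also resummed to next-to-leading accuracy with their full color dependence. For $m_{H^\pm}=m_t$ and a bottom Yukawa coupling of $1.35$, the fermionic summation changes the Yukawa correction from $-12.1\%$ to $-10.5\%$ for $J_z=0$ at 1 TeV, and from $-33.3\%$ to $-28.5\%$ for $J_z=2$ at 3 TeV.
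\end{abstract}
\maketitle

\section{Introduction}

The Standard Model needs one Higgs doublet, whereas supersymmetry needs two and therefore predicts a charged scalar $H^\pm$. In the Two-parameter Non-Universal Higgs Model (NUHM2), this particle can weigh a few hundred GeV while the sfermions are far heavier. A $\gamma\gamma$-collider would produce it in pairs, at a tree-level rate fixed by its mass and charge. Any further information about the model must come from the radiative corrections.

The one-loop Yukawa corrections were obtained in Ref.~\cite{Ma}, and the squark loops in Ref.~\cite{Zhu}. The complete one-loop supersymmetric calculation followed in Ref.~\cite{Wang}. Sonmez \cite{Sonmez} carried it out in the NUHM2 and found corrections down to $-30\%$ for a light $H^\pm$ at large $\tan\beta$. Demirci \cite{Demirci} later found $-10\%$ to $-30\%$ in the two-Higgs-doublet model. Despite the size of these effects, no calculation of this process beyond one loop appears to exist.

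Higher orders have been studied for related observables. Diagrams with the maximal number of closed fermion loops, called leading fermionic, have been calculated through three loops for the $W$ and $Z$ observables \cite{Chen}. Reducible two-loop terms were included in $\gamma\gamma\to h^0h^0$ \cite{Asakawa}. The closest analogue of the present summation is the leading-color treatment of $\gamma\gamma\to\pi\pi$ in the Nambu--Jona-Lasinio model \cite{Bajc}. For scalar production in $e^+e^-$ collisions, the one-loop Yukawa logarithms were exponentiated in Refs.~\cite{Melles,Beccaria}.

This paper gives two results. The first is the sum of the leading fermionic corrections to $\gamma\gamma\to H^+H^-$ over all loop orders, Eqs.~\eqref{A0} and \eqref{A2}. The second is the resummed high-energy amplitude with QCD and subleading color, Eq.~\eqref{NLL}. Together they still fall short of a complete two-loop calculation, and the missing terms are listed at the end.

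Sec.~\ref{model} defines the model and the class of diagrams. The amplitudes are derived in Sec.~\ref{calc} and evaluated in Sec.~\ref{num}. Sec.~\ref{concl} concludes.

\section{The model below the sparticle scale}
\label{model}

The benchmark points of Ref.~\cite{Sonmez} have $m_0=10$ TeV and a higgsino mass of 6 TeV. Integrating out the sfermions and higgsinos leaves a CP-conserving model with two doublets $\Phi_i$, up to terms suppressed by the heavy masses. The heavy particles affect only the values of its couplings, which are kept arbitrary here. The light gauginos have no renormalizable coupling to the doublets.

With $\phi_i$ the neutral CP-even fields, the Yukawa interactions contain
\begin{equation}
\mathcal L\supset\left[\Phi_i^+\,\bar t\,(h_{ti}P_L-h_{bi}P_R)\,b+\text{h.c.}\right]-\frac1{\sqrt2}\sum_{q=t,b}h_{qi}\,\phi_i\,\bar qq .
\end{equation}
The formulas are written for the $(t,b)$ doublet, with $Q_t-Q_b=1$ and $n=N_c/16\pi^2$. Any other doublet adds a term of the same form to each one-loop function.

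An $L$-loop diagram with $L$ closed fermion loops becomes a tree when each loop is shrunk to a point. The leading fermionic diagrams are therefore the tree diagrams of
\begin{equation}
\Gamma=S_{\rm bosonic}-iN_c\,{\rm Tr}\ln\mathcal D ,
\label{Gamma}
\end{equation}
where $\mathcal D$ is the Dirac operator in the electroweak gauge and Higgs fields. This action is gauge invariant. It is renormalized in the $\overline{\rm MS}$ scheme at a scale $\mu$ and expanded about its own minimum. Normalizing the real photons sets $e^2=4\pi\alpha(0)$.

The following notation is used throughout: $\xb=1-x$, $\yb=1-y$, $x_t=x$, $x_b=\xb$, and
\begin{equation}
\Delta(p^2)=xm_t^2+\xb m_b^2-x\xb p^2-i0,\qquad
B(p^2)=-\int_0^1\!dx\,\ln\frac{\Delta(p^2)}{\mu^2}.
\end{equation}
$B_q$ denotes $B$ with both masses equal to $m_q$, and $I_q=m_q^2[1-\ln(m_q^2/\mu^2)]$.

The inverse propagator of the charged scalars is the symmetric matrix $K(p^2)=p^2-M_\pm^2+\Sigma(p^2)$, where $M_\pm^2$ is the Hessian of the tree potential. For any vector $z$, put $g_t=z_ih_{ti}$, $g_b=-z_ih_{bi}$ and $g^2=g_t^2+g_b^2$. Then
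\begin{equation}
\begin{split}
z^T\Sigma(p^2)z&=n\left[\kappa(p^2)B(p^2)-g^2(I_t+I_b)\right],\\
\kappa(p^2)&=g^2(p^2-m_t^2-m_b^2)-4g_tg_bm_tm_b .
\end{split}
\end{equation}
From now on, the charged Higgs mass $m$ and the vector $z$ are fixed by
\begin{equation}
K(m^2)\,z=0,\qquad z^TK'(m^2)\,z=1,
\label{pole}
\end{equation}
and $\kappa$ means $\kappa(m^2)$. Thus $g_t$ and $g_b$ are the $H^+tb$ couplings at the pole, with self-energies and Goldstone mixing included to all orders. If $H^\pm$ can decay, $m^2$ and $z$ are complex. The amplitude then means the residue at the two $H^\pm$ poles \cite{Stuart}, and the formulas are continued analytically.

\section{The calculation beyond the next-to-leading order}
\label{calc}

\subsection{The process at the tree level}

Consider $\gamma(k_1,\ep_1)\,\gamma(k_2,\ep_2)\to H^+(p')\,H^-(-p)$, with $\ep_i\cdot k_j=0$. Define $s=(k_1+k_2)^2$, $t=(p+k_1)^2$, $u=(p+k_2)^2$ and
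\begin{equation}
T=m^2-t,\qquad U=m^2-u,\qquad T+U=s,\qquad p_T^2=\frac{TU}{s}-m^2 .
\end{equation}
For each helicity configuration the amplitude can be written as
\begin{equation}
\mathcal M=2e^2\left[\ep_1\!\cdot\!\ep_2\,X+2(\ep_1\!\cdot\!p)(\ep_2\!\cdot\!p)\,Y\right].
\label{XY}
\end{equation}
The phases are chosen so that $2(\ep_1\cdot p)(\ep_2\cdot p)=p_T^2$. Then $\ep_1\cdot\ep_2=-1$ for $J_z=0$, while $\ep_1=\ep_2$ is a null vector for $J_z=2$. The reduced amplitudes and cross-sections are
\begin{equation}
\A_0=X-p_T^2Y,\qquad \A_2=p_T^2Y,\qquad
\sigma_J=\frac{2\pi\alpha^2\beta_H}{s}\int_{-1}^1\!d\cos\theta\,|\A_J|^2,
\label{sigma}
\end{equation}
with $\beta_H=\sqrt{1-4m^2/s}$. At the tree level $X=1$ and $Y=s/TU$.

\subsection{Summation of the charged scalar chains}

The gauge is fixed by $-|D^\mu W^+_\mu|^2/\xi$ with $\xi\to0$, where $D_\mu$ is the electromagnetic covariant derivative. The neutral vector bosons are taken in the Landau gauge. Scalars and vectors then do not mix, and the charged sector keeps its electromagnetic gauge invariance.

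The trees of Eq.~\eqref{Gamma} fall into three groups: charged scalar exchange with the contact term, $W$ exchange, and neutral exchange in the $s$-channel. The first group is summed with the Ward identity, which plays the same role in Compton scattering on pions \cite{Scherer}.

Write the one-photon vertex between scalar momenta $p$ and $q=p+k$ as $-e[(p+q)^\mu F+k^\mu\tilde F]$. The Ward identity is $(q^2-p^2)F+k^2\tilde F=K(q^2)-K(p^2)$. For a real photon $\tilde F$ drops out, and Eq.~\eqref{pole} gives
\begin{equation}
F(t,m^2)\,z=\frac{K(t)\,z}{t-m^2}.
\end{equation}
The $t$-channel contribution to $Y$ is therefore
\begin{equation}
-\frac{z^TK(t)\,K(t)^{-1}K(t)\,z}{T^2}=-\frac{z^TK(t)\,z}{T^2}.
\end{equation}
The dressed propagator has cancelled, and what remains is linear in the action.

Let $O$ be any gauge-invariant term bilinear in the charged scalars. Denote its zero-field kernel by $O(p^2)$, and its irreducible two-photon vertex by $X_O,Y_O$ as in Eq.~\eqref{XY}. Define
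\begin{equation}
\hat X_O=X_O-O'(m^2),\qquad
\hat Y_O=Y_O-\sum_{\nu=t,u}\frac{O(\nu)-O(m^2)-(\nu-m^2)O'(m^2)}{(\nu-m^2)^2}.
\label{hat}
\end{equation}
Adding the $t$-channel, $u$-channel and contact terms, and using Eq.~\eqref{pole} again, gives
\begin{equation}
X=1+z^T\hat X_Kz,\qquad Y=\frac{s}{TU}+z^T\hat Y_Kz .
\label{chain}
\end{equation}
The operation \eqref{hat} annihilates kinetic and mass terms, including their counterterms. Hence the entire first group equals the tree amplitude plus a single subtracted quark loop, evaluated with the pole couplings $g_t$ and $g_b$.

\subsection{The quark loop}

Let $\cP=i\partial-eQA$, $G_q=(\cP^2-m_q^2)^{-1}$ and $\cG_q=(\slashed{\cP}^2-m_q^2)^{-1}$. The propagator $\cG_q$ is obtained from $G_q$ by inserting spin vertices $eQ_q\slashed k\slashed\ep$. For a photon of definite helicity, $\slashed k\slashed\ep$ is nonzero on one chirality only, and the photon is called type $R$ or $L$ accordingly. The loop is
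\begin{equation}
iN_c\,{\rm Tr}\left[(g_t^2P_R+g_b^2P_L)\,\cG_t\,\slashed{\cP}H\slashed{\cP}\,\cG_bH^\dagger+g_tg_bm_tm_b\,\cG_tH\cG_bH^\dagger\right].
\label{loop}
\end{equation}
Four-dimensional Dirac algebra may be used. A Pauli--Villars regulator leaves behind only kinetic and mass terms, and Eq.~\eqref{hat} removes them.

\emph{Terms without spin vertices.} Apply the identity $2\cP^\mu H\cP_\mu=\{\cP^2,H\}-[\cP^\mu,[\cP_\mu,H]]$ and substitute $\cP^2=G_q^{-1}+m_q^2$ on the quark lines. These terms become
\begin{equation}
n\,H^\dagger\left[\kappa\,\mathbb B+g^2\,\mathbb B\,(\cP^2-m^2)-g^2(\mathbb I_t+\mathbb I_b)\right]H ,
\label{scalarpart}
\end{equation}
where $\mathbb B$ and $\mathbb I_q$ are the scalar loops $B$ and $I_q$ in the photon field. For the middle term, $O=\mathbb B(\cP^2-m^2)$, the Ward identity gives
\[
X_O=B(m^2),\qquad Y_O=\sum_{\nu=t,u}\frac{B(\nu)-B(m^2)}{\nu-m^2}.
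\]
Thus $\hat X_O=\hat Y_O=0$, and the same holds with the two factors in the opposite order.

The tadpole gives the familiar scalar triangle \cite{Shifman}:
\begin{equation}
\hat X_{\mathbb I_q}=Q_q^2\Big(1-\frac{f_q}{\tau_q}\Big),\qquad \hat Y_{\mathbb I_q}=0,\qquad
\tau_q=\frac{s+i0}{4m_q^2},\qquad f_q=\arcsin^2\!\sqrt{\tau_q}.
\end{equation}

For $\mathbb B$, let the $b$ line carry momentum $l$ where it absorbs $H$, and let $x$ be the total Feynman parameter of the $t$ line. On the line to which photon $i$ is attached, let $y_i$ be the fraction whose momentum contains $k_i$. The box with one photon on each line has the denominator $\Delta_0$, and the box with both photons on quark $q$ has $\Delta_q$:
\begin{equation}
\Delta_0=\Delta(m^2-y_1T-y_2U+y_1y_2s),\qquad
\Delta_q=\Delta_0-x_qs\,[\min(y_1,y_2)-y_1y_2].
\end{equation}
Their Jacobians are $x\xb$ and $x_q^2$. Write $\langle\cdots\rangle$ for the integral over $x,y_1,y_2\in[0,1]$, and define
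\begin{equation}
w_j=\frac{Q_t^2x^2}{\Delta_t^j}+\frac{Q_b^2\xb^2}{\Delta_b^j}+\frac{2Q_tQ_b\,x\xb}{\Delta_0^j},\qquad
C_q=-\int_0^1\!dx\,dy\,\frac{x_q}{\Delta_q}\Big|_{y_1=y_2=y}.
\end{equation}
After the shift of $l$, a photon vertex is $2eQ_t\,\ep\cdot(l+\xb p)$ on the $t$ line and $2eQ_b\,\ep\cdot(l-xp)$ on the $b$ line. The terms quadratic in $l$ and the seagull triangles give $X$, and the rest gives $Y$:
\begin{equation}
X_{\mathbb B}=-\langle w_1\rangle-\sum_qQ_q^2C_q,\qquad
Y_{\mathbb B}=\Big\langle x^2\xb^2\Big(\frac{Q_t^2}{\Delta_t^2}+\frac{Q_b^2}{\Delta_b^2}-\frac{2Q_tQ_b}{\Delta_0^2}\Big)\Big\rangle .
\label{XB}
\end{equation}

\emph{Spin terms for $J_z=0$.} Both photons are of the same type. Since $\slashed{\cP}$ commutes with $\cG_q$, the two factors $\slashed{\cP}$ in Eq.~\eqref{loop} can be moved from $H$ to $H^\dagger$, which interchanges $P_L$ and $P_R$. For each of the $g_t^2$ and $g_b^2$ terms, one of the two forms has a projector that annihilates both spin vertices. This is the known simplification in a self-dual field \cite{Brown}.

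Only the $m_tm_b$ term has a spin part. Because ${\rm tr}[\slashed k_1\slashed\ep_1\slashed k_2\slashed\ep_2]=-2s\,\ep_1\cdot\ep_2$, it adds $n\,g_tg_bm_tm_b\,s\langle w_2\rangle$ to $X$.

\emph{Spin terms for $J_z=2$.} Let photon 1 be of type $R$ and photon 2 of type $L$. The $m_tm_b$ term has no spin part. In the $g_t^2$ term only photon 1 has a spin vertex, and the trace is
\[
4\,[(\ep\cdot p)(k_1\cdot l)-(k_1\cdot p)(\ep\cdot l)] .
\]
Photon 2 cannot come from the explicit factors $\cP$, since $\ep^2=\ep\cdot k_1=0$. For the same reason, terms quadratic in the shifted loop momentum vanish.

If photon 2 is on the $t$ line, the shift turns the trace into $-2sxy_2\,\ep\cdot p$, and its vertex is $2eQ_t\xb\,\ep\cdot p$. On the $b$ line these two factors are $2s\xb y_2\,\ep\cdot p$ and $-2eQ_bx\,\ep\cdot p$. The products agree apart from the charge, so the contribution to $Y$ is $n\,g_t^2s\langle x\xb y_2w_2\rangle$. The $g_b^2$ term follows by interchanging the photons.

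\subsection{$W$ boson and neutral Higgs exchange}

The source of the $W$ field, to first order in $H$, is a covariant gradient plus terms containing the photon field strength. The gradient does not contribute in the chosen gauge. For a photon of definite helicity, the remainder is proportional to $j^\mu=k^\mu\,\ep\cdot p-\ep^\mu\,k\cdot p$. It arises from the loop-induced $H^+W^-\gamma$ vertex \cite{Capdequi}. Up to an irrelevant sign, this loop is
\begin{equation}
\frac{iN_cg_W}{\sqrt2}\,{\rm Tr}\left[g_tm_tP_L\,\cG_tH\cG_b\,\slashed{\cP}\slashed W^\dagger+g_bm_bP_R\,\cG_tH\cG_b\,\slashed W^\dagger\slashed{\cP}\right],
\end{equation}
where $g_W$ is the $SU(2)$ coupling.

Without a spin vertex, the coefficient of $j^\mu$ is read from the term $k^\mu\,\ep\cdot p$ at fixed $p+k$. Both traces give the numerator $4eQ_q\,x\xb\yb$. With a spin vertex, the first trace gives $-4eQ_qx$ for type $L$, and the second gives $-4eQ_q\xb$ for type $R$. The triangle measure is $-x_q\,dx\,dy/\Delta$. For a photon of type $\chi$ and a $W$ of virtuality $\nu$, the vertex is thus $2\sqrt2\,e\,n\,g_WR_\chi(\nu)\,j^\mu$, with
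\begin{equation}
R_\chi(\nu)=\int_0^1\!dx\,dy\,(Q_tx+Q_b\xb)\,
\frac{g_tm_t\,x(\delta_{\chi L}-\xb\yb)+g_bm_b\,\xb(\delta_{\chi R}-x\yb)}{\Delta(\yb m^2+y\nu)} .
\end{equation}
The conjugate vertex has the opposite sign and the opposite type $\bar\chi$. The $t$-channel exchange is therefore
\begin{equation}
\mathcal M_W=-8e^2n^2g_W^2\,\frac{R_{\chi_1}(t)R_{\bar\chi_2}(t)}{K_W(t)}\;j_1\!\cdot\!j_2,\qquad
j_1\!\cdot\!j_2=\frac{sp_T^2-T^2\,\ep_1\!\cdot\!\ep_2}{4}.
\end{equation}
For $J_z=0$ the last factor equals $-st/4$. Here $K_W(\nu)=\nu-m_W^2+\Sigma_T^W(\nu)$, where $\Sigma_T^W$ is the fermionic part of the one-loop transverse self-energy \cite{Denner}. This contribution starts at two loops.

In the $s$-channel, vector exchange vanishes by the Landau--Yang theorem. By CP invariance, the vertex of a CP-odd scalar with two charged scalars of equal virtuality is antisymmetric in the doublet indices, so it vanishes between $z^T$ and $z$. The CP-even fields add $-V^TN^{-1}\Lambda$ to $X$. The two-photon vertex $V$ \cite{Shifman}, the inverse propagator $N$ and the $\phi_iH^+H^-$ vertex $\Lambda$ are
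\begin{align}
V_i&=-2\sqrt2\,n\sum_qQ_q^2h_{qi}m_q\left[1+(1-1/\tau_q)f_q\right],\\
N_{ij}&=s\,\delta_{ij}-(M_0^2)_{ij}+n\sum_qh_{qi}h_{qj}\left[(s-4m_q^2)B_q(s)-2I_q\right],\\
\Lambda_i&=\Lambda_i^{\rm tree}+\sqrt2\,n\sum_qh_{qi}\big[(m_q\kappa+g_tg_bm_{q'}s)\,C_q-g^2m_qB_q(s)\nonumber\\
&\hspace{4.6cm}-(g^2m_q+2g_tg_bm_{q'})B(m^2)\big].
\end{align}
Here $q'$ is the partner of $q$, and $M_0^2$ is the neutral Hessian of the tree potential. The term $-\Lambda_i^{\rm tree}$ is the third derivative of that potential, contracted with $z$ on both charged legs. For $q=t$, the loop in $\Lambda_i$ has the numerator
\[
2g^2m_t\,l\cdot(2l+p+p')+4g_tg_bm_b\,[(l+p)\cdot(l+p')+m_t^2],
\]
and the stated form follows by expressing the scalar products through the three denominators.

\subsection{The amplitudes to all orders}

Adding the three groups gives the sum of all leading fermionic diagrams:
\begin{align}
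\A_0={}&\frac{m^2s}{TU}+n\Big[\kappa\big(\hat X_{\mathbb B}-p_T^2\hat Y_{\mathbb B}\big)-g^2\sum_qQ_q^2\Big(1-\frac{f_q}{\tau_q}\Big)+g_tg_bm_tm_b\,s\langle w_2\rangle\Big]\nonumber\\
&-V^TN^{-1}\Lambda-n^2g_W^2\,s\sum_{\nu=t,u}\frac{\nu R_L(\nu)R_R(\nu)}{K_W(\nu)},
\label{A0}\\
\frac{\A_2}{p_T^2}={}&\frac{s}{TU}+n\Big[\kappa\hat Y_{\mathbb B}+s\big\langle x\xb\,(g_t^2y_2+g_b^2y_1)\,w_2\big\rangle\Big]
-n^2g_W^2\,s\Big(\frac{R_R(t)^2}{K_W(t)}+\frac{R_L(u)^2}{K_W(u)}\Big).
\label{A2}
\end{align}
The other $J_z=2$ configuration follows from $t\leftrightarrow u$. Expanding $z$, $m^2$, $N^{-1}$ and $K_W^{-1}$ in the fermion loops gives the $L$-loop term for any $L$.

The square brackets can be tested against $gg\to h^0h^0$. Set both charges to 1, both masses to $M$ and $g_t=g_b=c$. For large $M$ one finds
\[
\hat X_{\mathbb B}=\frac{s}{12M^4},\qquad \hat Y_{\mathbb B}=\frac{s}{180M^6},\qquad w_2=\frac1{M^4},\qquad \kappa=-8c^2M^2 .
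\]
The brackets become $2c^2s/3M^2$ and $11c^2s/90M^4$. The ratio of the two box amplitudes is then $11p_T^2/60M^2$, in agreement with Eq.~(18) of Ref.~\cite{Davies}.

\subsection{The threshold and the high-energy limit}

\emph{Threshold.} Take $m_b=0$ and $s=4m^2$. Use units with $m=1$, and put $r=m_t^2$ and $\rho=1/r+i0$. Since $p=-(k_1+k_2)/2$, the denominators of each box obey a linear relation.

With both photons on the $t$ line, the two outer $t$ denominators minus twice the $b$ denominator equal $2(1-r)$. With the quarks interchanged, the constant is $2(1+r)$. In the mixed box, the two $b$ denominators minus the two $t$ denominators equal $2r$. These relations reduce the boxes to triangles and the $C_q$ to bubbles:
\begin{equation}
X_{\mathbb B}=-Q_t^2\,\frac{\ell_t+1-rf_t}{1-r}-Q_b^2\,\frac{\ell_b+1}{1+r}-Q_tQ_b\,\frac{\ell_t-\ell_b}{r},
\end{equation}
where $\ell_q=B(1)+\int_0^1dx\,x_q\int_{-1}^1dy\,\ln[\Delta(y)/\mu^2]$. Expanding in $\rho$ and integrating term by term gives
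\begin{equation}
\ell_t=-1+2r\chi_2+(1-r)E,\qquad \ell_b=-1+(1+r)E,\qquad B'(1)=-1-r\ln(1-\rho),
\end{equation}
with $2E=(1+r)\ln(1+\rho)-(1-r)\ln(1-\rho)$ and $2\chi_2={\rm Li}_2(\rho)-{\rm Li}_2(-\rho)$. The square bracket of Eq.~\eqref{A0} is then $g^2\mathcal F$, where
\begin{equation}
\mathcal F=-2Q_tQ_b-r-(1-r^2)\,{\rm artanh}\,\rho-2Q_t(Q_b+r)\chi_2+2Q_t^2\,r\arcsin^2\!\sqrt\rho .
\label{thr}
\end{equation}
For a heavy top quark $\mathcal F\to2\rho/27$, so the loop decouples at fixed couplings, as it must.

\emph{High energy.} Let $s$, $T$ and $U$ be much larger than all squared masses. The $W$ term is power suppressed, and Eq.~\eqref{hat} gives $p_T^2\hat Y_{\mathbb B}\to-B'(m^2)$. It remains to evaluate $TU\langle x\xb y_2w_2\rangle$.

The denominators are invariant under $(y_1,y_2)\to(\yb_2,\yb_1)$. The weight $y_2$ can thus be replaced by $\yb_1$ where needed, and one $y$ integral becomes elementary. Put $\delta=\Delta(m^2)/x\xb$. At fixed $x$, the coefficients of $2Q_tQ_b$ and $Q_t^2$ are, respectively,
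\begin{align}
TU\int_0^1\frac{\yb\,dy}{(\delta+yT)(\delta+\yb U)}&\to\ln\frac T\delta,\\
TU\int_0^1\frac{xy\,dy}{\xb\delta-xy\yb s}\Big(\frac{\yb}{\delta+yT}+\frac{y}{\delta+yU}\Big)&\to\ln\frac{\xb\delta}{-xs}+\frac Us\,\frac{\ln\lambda}{\lambda-1},
\end{align}
where $\lambda=\lambda_0\xb/x$ and $\lambda_0=T/(-s-i0)$. The coefficient of $Q_b^2$ follows from $x\leftrightarrow\xb$ at fixed $\delta$. The remaining $x$ integral is obtained by differentiating
\[
\int_0^\infty\frac{\ln\lambda\;d\lambda}{(\lambda-1)(\lambda+\lambda_0)}=\frac{\pi^2+\ln^2\lambda_0}{2(1+\lambda_0)}
\]
with respect to $\lambda_0$. This gives
\begin{equation}
TU\langle x\xb y_2w_2\rangle\to\int_0^1\!dx\,\ln\frac\delta T-(Q_t^2+Q_b^2)\frac{T}{2U}\left(\pi^2+\ln^2\lambda_0\right).
\end{equation}
Now use $\int dx\ln(\delta/\mu^2)=2-B(m^2)$ and $1-z^T\Sigma'(m^2)z=z^Tz$. The result is
\begin{align}
\A_2&\to z^Tz+n\Big[g_t^2\,\eta(T/s)+g_b^2\,\eta(U/s)-g^2\ln\frac s{\mu^2}\Big],\label{HE}\\
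\eta(y)&=2-\ln y-\frac{Q_t^2+Q_b^2}{2}\,\frac{y}{1-y}\left(\ln^2y+2\pi i\ln y\right).
\end{align}
For a neutral scalar only the last term of $\eta$ survives. It reproduces the leading term of $F^{(0)}_{\rm box2}$ in Eq.~(15) of Ref.~\cite{Davies}.

\subsection{QCD and subleading-color logarithms}

At high energy the $J_z=2$ channel dominates, and its logarithms can be obtained beyond the leading fermionic class. In this subsection all QCD, Yukawa and scalar interactions are kept, while the electroweak gauge couplings are set to zero inside loops. The dimensionless couplings are taken to be of type II. Each quark $q$ then couples to its own doublet with strength $h_q$, and $z_q$ denotes the component of $z$ along that doublet.

The input is the standard power counting for fixed-angle amplitudes \cite{Sterman}. At leading power, an amplitude factorizes into a mass-independent hard part, one jet for each external particle, and a soft-gluon factor. Each jet is the matrix element of a single field dressed with its Wilson line.

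All four external particles here are colorless. The four fields must then be colorless too, so the Wilson lines and the soft factor are trivial. The photon jets supply $\alpha(0)$, and each Higgs jet is the residue factor $z$, now defined with the full self-energy. Hence $\A_2=\sum_qz_q^2(\mu)\,\mathcal H_q(\mu)$, where the hard part $\mathcal H$ is diagonal by the type-II symmetry. Its one-loop value is read from Eq.~\eqref{HE}, because the loop with a quartic scalar vertex contributes only to $J_z=0$.

The residues obey $d\ln z_q^2/d\ln\mu^2=-\gamma_q$, where $\gamma_q$ is the anomalous dimension of the doublet. Evaluating the hard part at $\mu^2=s$ gives
\begin{equation}
\A_2=\sum_{q=t,b}z_q^2(\mu_0)\,\exp\Big[-\int_{\mu_0^2}^{s}\frac{d\mu^2}{\mu^2}\,\gamma_q\Big]\left[1+3a_q(\sqrt s)\,\eta_q\right].
\label{NLL}
\end{equation}
Here $\eta_t=\eta(T/s)$, $\eta_b=\eta(U/s)$, $a_q=h_q^2/16\pi^2$, and $\mu_0$ is of the order of $m$ and $m_t$. With one-loop $z_q$ and two-loop running, Eq.~\eqref{NLL} contains the two highest powers of $L_s=\ln(s/\mu_0^2)$ at every loop order.

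Put $a_s=\alpha_s/4\pi$ and omit the quartic couplings, which vanish at the tree level in the gaugeless supersymmetric model. The known coefficients \cite{MV} are
\begin{equation}
\gamma_b=3a_b+a_b\Big(20a_s-\frac{27}4a_b-\frac94a_t\Big),\qquad
\frac{d\ln a_b}{d\ln\mu^2}=\frac92a_b+\frac12a_t-8a_s+\dots,
\end{equation}
and the same with $t\leftrightarrow b$.

In the limit of large $\tan\beta$ at fixed $h_b$, one has $m_b=0$, $z_t=0$ and $z_b^2=1-3a_bc_m+\dots$, where
\[
c_m=B(m^2)+(m^2-m_t^2)B'(m^2).
\]
The forward logarithms of $\eta$ are integrable, and its angular average has the real part $\bar\eta=3-\frac59(\zeta_3-1)=2.888$. Expanding Eq.~\eqref{NLL} with all couplings at $\mu_0$ gives $\sigma_2/\sigma_2^{\rm LO}=1+\delta_1+\delta_2+\dots$, where
\begin{align}
\delta_1={}&-6a_b\,(L_s+{\rm Re}\,c_m-\bar\eta),\\
\delta_2={}&a_bL_s^2\Big(24a_s+\frac92a_b-\frac32a_t\Big)\nonumber\\
&+a_bL_s\Big[-(40+48\bar\eta)a_s+\Big(\frac{27}2+36\,{\rm Re}\,c_m-9\bar\eta\Big)a_b+\Big(\frac92+3\bar\eta\Big)a_t\Big]+O(L_s^0).
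\label{d2}
\end{align}

Two checks are available. First, keeping only the leading fermionic running, $\gamma_q=d\ln a_q/d\ln\mu^2=3a_q$, turns Eq.~\eqref{NLL} into the directly calculated Eq.~\eqref{HE}. Second, Eq.~\eqref{NLL} multiplies the last term of $\eta$ by $1-8a_sL_s$. This agrees with the mass logarithm of the explicit two-loop form factor $F^{(1),C_F}_{\rm box2}$ in Eq.~(17) of Ref.~\cite{Davies}.

\section{Numerical Results and Discussion}
\label{num}

All numbers below are direct evaluations of closed formulas. The inputs are $\mu=\mu_0=m_t=173.21$ GeV, $v=246.22$ GeV and $m_{h^0}=125$ GeV. Only ratios to the tree level are tabulated. For the normalization, Eq.~\eqref{sigma} gives an unpolarized tree-level value of 109 fb for $m=286$ GeV and $\sqrt s=640$ GeV. Using $\alpha(m_Z)$ instead of $\alpha(0)$ gives the 125 fb quoted in Ref.~\cite{Sonmez}.

The large-$\tan\beta$ limit is used, because the largest corrections of Ref.~\cite{Sonmez} occur there. The $W$ term then vanishes, only $h^0$ is exchanged, and Eq.~\eqref{pole} gives
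\begin{equation}
\omega\equiv ng^2=\frac{nh_b^2}{1+nh_b^2c_m}.
\end{equation}
To isolate the Yukawa effects, $\Lambda^{\rm tree}$ is set to zero at $\mu=m_t$. The $h^0$ self-energy is dropped from $N$, since it first enters at three loops and only modifies the small $s$-channel term.

At threshold, for the benchmark mass $m=286$ GeV, Eq.~\eqref{thr} and the $s$-channel term give
\begin{equation}
\A_0=1+\omega\,(0.071-0.316\,i)+\omega\,(0.032-0.033\,i)
\end{equation}
to first order in $\omega$. The last term is a two-loop effect. It raises the real part of the correction by about 45\%, because the one-loop term is accidentally small. The total change of the cross-section, $0.20\,\omega$, stays below 1\% for $h_b\le1.35$.

Next take $m\to m_t$ from below, which is close to the lightest mass scanned in Ref.~\cite{Sonmez}. Then $\kappa\to0$, while the functions it multiplies diverge at most logarithmically, and $c_m=2$. The correction to $\A_0$ becomes independent of the angle. At $\sqrt s=1$ TeV, the square bracket of Eq.~\eqref{A0} contributes $-\omega(0.582-0.289\,i)$ and the $s$-channel term contributes $\omega(0.014-0.005\,i)$. The angular averages of $\A_0^{\rm LO}$ and of its square are 0.2203 and 0.0732. With the full mass dependence,
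\begin{equation}
\sigma_0/\sigma_0^{\rm LO}=1-3.42\,\omega+5.50\,\omega^2 ,
\label{n0}
\end{equation}
whereas the one-loop result is $1-3.50\,nh_b^2$.

For $J_z=2$, Eq.~\eqref{HE} gives, up to power corrections,
\begin{equation}
\sigma_2/\sigma_2^{\rm LO}=\left[1-\omega\,(L_s+2-\bar\eta)\right]^2+2.42\,\omega^2 .
\label{n2}
\end{equation}
The last coefficient is
\[
\int_0^1\!dy\,|\eta-\bar\eta|^2=1+\tfrac{10}9(\zeta_3-3\zeta_4+2)+\tfrac{25}{81}\left[6(\zeta_4-2\zeta_5+1)-(\zeta_3-1)^2+2\pi^2(\zeta_2-2\zeta_3+1)\right].
\]

Table~\ref{tab} shows the results for $h_b=0.78$ and $1.35$. At $\tan\beta=50$, these couplings correspond to effective bottom masses of 2.7 GeV and 4.7 GeV.

\begin{table}[htbp]
\caption{\label{tab}Top-bottom Yukawa corrections in percent, for $m=m_t$. The last column uses $\alpha_s=0.108$ and $h_t=0.94$. It overlaps with the preceding column, so the two must not be added.}
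\begin{center}
\begin{tabular}{c|cc|ccc}
 & \multicolumn{2}{c|}{$J_z=0$, $\sqrt s=1$ TeV} & \multicolumn{3}{c}{$J_z=2$, $\sqrt s=3$ TeV}\\
$h_b$ & one loop & all orders, Eq.~\eqref{n0} & one loop & all orders, Eq.~\eqref{n2} & $\delta_1+\delta_2$\\ \hline
0.78 & $-4.0$ & $-3.8$ & $-11.1$ & $-10.6$ & $-11.1$\\
1.35 & $-12.1$ & $-10.5$ & $-33.3$ & $-28.5$ & $-29.1$
\end{tabular}
\end{center}
\end{table}

For the larger coupling, the higher fermionic orders reduce the suppression by 1.6 percentage points at 1 TeV and by almost 5 points at 3 TeV. The two-loop logarithms with QCD and full color give a similar shift. For the smaller coupling, the two logarithms in Eq.~\eqref{d2} nearly cancel, so the uncalculated two-loop constant may exceed their sum.

A full one-loop prediction can be improved by adding the difference between the cross-sections from Eqs.~\eqref{A0} and \eqref{A2} and their one-loop truncations, in the same input scheme. This difference is infrared finite. The treatment of real photon emission and the convolution with the photon luminosity therefore need no change.

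\section{Conclusion and Summary}
\label{concl}

The prediction for $\gamma\gamma\to H^+H^-$ was extended beyond one loop, in the low-energy limit of the NUHM2 and in CP-conserving two-Higgs-doublet models generally. The leading fermionic corrections were summed to all orders with their full dependence on the masses and the scattering angle. The Ward identity reduces the charged scalar chains to one quark loop with pole couplings. The remaining terms are neutral Higgs exchange and a $W$ exchange that starts at two loops.

At high energy, the two leading Yukawa and QCD logarithms were determined at every order. In the examples considered, the Yukawa correction is below 1\% at threshold, while in the TeV range the new terms change it by up to 5 percentage points.

The two-loop diagrams with fewer than two closed fermion loops remain uncalculated, apart from the logarithms in Eq.~\eqref{NLL}. They include the non-logarithmic QCD term and the two-loop electroweak Sudakov logarithms, which can be as large as the terms found here. Non-resonant production of the decay products of an unstable $H^\pm$ is also not included, as in the one-loop calculations.

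\end{document}
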